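\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\h}{\mathcal H}
\newcommand{\fw}{\,\overrightarrow{L}\,}
\newcommand{\bw}{\,\overleftarrow{L}\,}
\newcommand{\eps}{\varepsilon}

\title{2-connected hypergraphs without long Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of hyperedges in a 2-connected $r$-uniform hypergraph with no Berge cycle of length at least $k$, where $k\le r$. For $k\ge7$ we obtain the extremal number for every number of vertices, both for multi-hypergraphs and, when $r\ge34$, for simple hypergraphs. It is roughly half of the value found by Gy\H{o}ri, Lemons, Salia and Zamora without a connectivity assumption. As a corollary we prove the remaining part of a 1981 conjecture of Jackson on long cycles in bipartite graphs.
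\end{abstract}

\section{Introduction}

The study of extremal problems for long cycles begins with the following theorem.

\begin{theorem}[Erd\H{o}s, Gallai \cite{EG}]
For $n\ge k\ge3$, an $n$-vertex graph whose cycles all have length less than $k$ has at most $(k-1)(n-1)/2$ edges.
\end{theorem}

The extremal graphs are built from small blocks, and Kopylov \cite{Kop} refined the theorem by solving the problem for 2-connected graphs. We consider the same refinement for $r$-uniform hypergraphs, or $r$-graphs. These are simple unless they are called multi-hypergraphs.

\begin{definition}
The \emph{incidence graph} of a multi-hypergraph is the bipartite graph joining each hyperedge to its vertices. A \emph{Berge cycle} of length $t$ is a cycle of length $2t$ in this graph. A multi-hypergraph is \emph{2-connected} if its incidence graph is 2-connected.
\end{definition}

Without a connectivity assumption, sharp bounds for $r$-graphs with no Berge cycle of length at least $k$ were proved in \cite{FKL} for $k\ge r+3$, in \cite{EGMSTZ} for $k\in\{r+1,r+2\}$, and in \cite{KL} for $k<r$. The range $k\le r$ was then settled for every $n$.

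\begin{theorem}[Gy\H{o}ri, Lemons, Salia, Zamora \cite{GLSZ}]\label{GLSZ}
The maximum number of hyperedges in an $n$-vertex $r$-graph with no Berge cycle of length at least $k$ is $(k-1)\floor{\frac{n-1}r}+\mathbf 1_{r\mid n}$ if $4\le k<r$, and $\max\{(r-1)\floor{\frac{n-1}r},\,n-r+1\}$ if $k=r\ge3$. For $r$-uniform multi-hypergraphs and $2\le k\le r$ it is $(k-1)\floor{\frac{n-1}{r-1}}$.
\end{theorem}

For 2-connected $r$-graphs and large $n$, the problem was solved by F\"uredi, Kostochka and Luo \cite{FKL2} for $k\ge4r$ and by Zhao, Gerbner and Zhou \cite{ZGZ} for $k\ge2r+2$. Li and Luo \cite{LL} recently pointed out that no exact result is known for $k\le2r+1$, and raised the problem for that range. For $k<r$ the best bound we know of is the following.

\begin{theorem}[Kostochka, Luo \cite{KL}]\label{KL}
Let $4\le k<r$. A 2-connected $n$-vertex $r$-graph with no Berge cycle of length at least $k$ has at most $\max\{k-1,\frac{k}{2r-k+2}(n-1)\}$ hyperedges.
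\end{theorem}

For multi-hypergraphs the question is much older.

\begin{conjecture}[Jackson \cite{J}; see also \cite{KLZ}]\label{conj}
Let $G$ be a 2-connected bipartite graph with parts $X$ and $Y$, in which every vertex of $X$ has degree at least $r\ge3$. Let $\alpha=1$ for even $r$ and $\alpha=0$ for odd $r$. Then $G$ has a cycle of length at least $2\min\{|X|,r\}$ provided that
\begin{itemize}
\item[(i)] $|X|\le r$ and $|Y|\le3r-5$, or
\item[(ii)] $|X|\ge r$ and $|Y|\le\floor{\frac{2(|X|-\alpha)}{r-1-\alpha}}(r-2)+1$.
\end{itemize}
\end{conjecture}

Kostochka, Luo and Zirlin \cite{KLZ} proved part (i), and together with Lavrov they obtained its 3-connected analogue \cite{KLLZ}. To our knowledge part (ii) has remained open.

In this paper we prove the 2-connected versions of the three parts of Theorem~\ref{GLSZ}. They replace Theorem~\ref{KL}, which loses a factor of almost two when $k$ is close to $r$, and they imply Conjecture~\ref{conj}.

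\section{Notation and results}

We write $e(\h)$ for the number of hyperedges of $\h$. Throughout,
\[k-1=2q+\alpha,\qquad\alpha\in\{0,1\}.\]

\begin{theorem}\label{simple}
Let $5\le k\le r$, and let $\h$ be a 2-connected $n$-vertex $r$-graph with no Berge cycle of length at least $k$. If $r\ge34$, then
\[e(\h)\le\max\left\{k-1,\ q\floor{\frac{n-2}{r-1}}+\alpha\right\}.\]
If $6\le r\le33$, the same holds with $n+2$ in place of $n-2$. For all $7\le k\le r<n$, the displayed value is attained by some such $\h$.
\end{theorem}

\begin{theorem}\label{multi}
Let $3\le k\le r$, and let $\h$ be a 2-connected $n$-vertex multi-hypergraph with no Berge cycle of length at least $k$, in which all hyperedges have size at least $r$. Then
\[e(\h)\le\max\left\{k-1,\ q\floor{\frac{n-2}{r-2}}+\alpha\right\}.\]
For all $7\le k\le r\le n$, equality is attained by an $r$-uniform multi-hypergraph.
\end{theorem}

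\begin{corollary}\label{cor}
Let $3\le k\le r$. Let $G$ be a 2-connected bipartite graph with parts $X$ and $Y$, where $|X|\ge k$ and every vertex of $X$ has degree at least $r$. If $|Y|\le\ceil{\frac{|X|-\alpha}q}(r-2)+1$, then $G$ has a cycle of length at least $2k$. In particular, Conjecture~\ref{conj} holds.
\end{corollary}

\begin{remark}
For $7\le k\le r\le33$, Theorem~\ref{simple} gives the extremal number whenever $n-2$ leaves a remainder of at most $r-6$ modulo $r-1$. We expect the same formula for the other four remainders, but we do not prove it. The range $r<k\le2r+1$ is not treated here.
\end{remark}

The two upper bounds have a common proof. From now on $4\le k\le r$, and $\h$ is as in Theorem~\ref{multi}. We put $\eps=0$ when proving Theorem~\ref{multi}. When proving Theorem~\ref{simple} we put $\eps=1$, and then $\h$ is a simple $r$-graph, $k\ge5$ and $r\ge6$. Let
\[s=r-2+\eps,\qquad\mu=s/q,\qquad\eta=\begin{cases}4&\text{if $\eps=1$ and $r\le33$},\\0&\text{otherwise.}\end{cases}\]
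Any two hyperedges cover at least $s+2$ vertices, and $\mu\ge2$ if $\eps=1$.

Let $G$ be the incidence graph of $\h$, with $X$ the set of hyperedges and $Y$ the set of vertices. We call the elements of $X\cup Y$ \emph{nodes}. Paths and cycles are taken in $G$, and their lengths count edges of $G$. For $K\subseteq X$, let $V(K)$ be the set of vertices covered by $K$, and let $v(K)=|V(K)|$. Let $c(K)$ be the largest number of members of $K$ on one cycle, and let $\delta(K)=|K|-c(K)$.

\begin{definition}
If $G-\{a,b\}$ is disconnected, its components are called \emph{sides} with \emph{roots} $a,b$. A \emph{bag} is a set $B$ of at least three nodes with two properties. First, every component of $G-B$ has exactly two neighbours in $B$, and so is a side. Second, the \emph{torso}, obtained from $G[B]$ by joining the two roots of each such component, is a cycle or is 3-connected.
\end{definition}

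Our main lemma concerns hyperedges in a 3-connected torso.

\begin{lemma}\label{main}
Let $B$ be a bag with a 3-connected torso, and let $\emptyset\ne K\subseteq B\cap X$.
\begin{itemize}
\item[i)] Let $a,b\in B\setminus K$, and let $S\supseteq K$ be a union of components of $G-\{a,b\}$. Suppose that every $a$--$b$ path through $S$ has at most $\ell\le k-3$ interior hyperedges, and that none of these paths contains all of $K$. Then $v(K)\ge2s+2$. If $\ell\le q$, then also $v(K)\ge2+s\ceil{|K|/\ell}$.
\item[ii)] If $\delta(K)\ge1$, then $v(K)\ge2-\eta+s\left(2+\ceil{\delta(K)/q}\right)$.
\end{itemize}
\end{lemma}

As in \cite{GLSZ}, the lemma is proved by repeatedly deleting a set of vertices that meets few hyperedges. Comparing the arcs of a longest cycle with paths through an outside component is a classical technique; see Fan \cite{Fan}. The successor and crossing arguments in Claim~\ref{succ} are adapted from \cite{KLZ}. Section~\ref{proofs} derives the results from Lemma~\ref{main}, and Section~\ref{lemma} proves the lemma.

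\section{Proof of main results}\label{proofs}

\subsection{Proof of Theorems \ref{simple} and \ref{multi}}

\paragraph{Constructions.} Let $3\le t\le r\le h\le rt/2$. On $\mathbb Z_h$, take the $t$ intervals of $r$ consecutive points that start at $\floor{ih/t}$, $0\le i<t$. Every point lies in two consecutive intervals, and the starting points give a Berge cycle through all $t$ intervals. So this is a 2-connected $r$-uniform multi-hypergraph $\mathcal I(h,t)$, and it is simple if $h>r$.

Let $k\ge7$ and $j=\floor{(n-2)/s}$. If $j\le2$, then $n\le3r-2$, and $\mathcal I(n,k-1)$ attains the stated value. If $j\ge3$, write $n-2=\sum_{i=1}^j(h_i-2)$ with
\[s+2\le h_i\le s+2+\ceil{(s-1)/3}\le3r/2.\]
Glue $\mathcal I(h_1,q+\alpha),\mathcal I(h_2,q),\dots,\mathcal I(h_j,q)$ along one common pair of vertices, in the manner of the example in \cite{KL}. The result is 2-connected and has $qj+\alpha$ hyperedges. A Berge cycle uses hyperedges of at most two parts, so its length is at most $k-1$.

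\paragraph{Upper bounds.} A 2-connected bipartite graph in which all cycles have length 4 has a part of size two. This settles $k=3$. For $k\ge4$ we may assume $e(\h)\ge k$, and it suffices to find an integer $j$ with
\begin{equation}\label{goal}
e(\h)\le qj+\alpha\qquad\text{and}\qquad n\ge sj+2-\eta.
\end{equation}

We use Tutte's theorem \cite{T}: every 2-connected graph has a tree-decomposition in which adjacent parts share exactly two nodes and every torso is a cycle or is 3-connected. Thus $G$ has a bag. Applying the theorem to $G[S\cup\{a,b\}]+ab$ shows that for every side $S$ with roots $a,b$, there is a bag $B$ with $\{a,b\}\subseteq B\subseteq S\cup\{a,b\}$.

Paths and cycles of a torso extend to $G$, since an edge joining the roots of a component may be replaced by any path through that component. In particular, \emph{if the torso is 3-connected, then no two nodes of $G$ separate two nodes of $B$}. In a torso, any three nodes lie on a common cycle, and so do any two edges and a node. Indeed, take a cycle through the first two objects. If it misses the last node, then two of three disjoint paths from that node end on the same arc, and we reroute.

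Call a side \emph{proper} if it contains a hyperedge. For a proper side $S$, let $e(S)$ be its number of hyperedges, and let $\ell(S)$ be the largest number of them on a path through $S$ between the roots. Put $j(S)=\ceil{e(S)/\ell(S)}$. Let $\bar\ell(S)$ be $\ell(S)$ plus the number of roots that are hyperedges. We have
\begin{equation}\label{two}
\bar\ell(S)\ge2.
\end{equation}
For otherwise both roots are vertices and some hyperedge $x\in S$ contains both. A third vertex of $x$ is joined to a root by a path in $G-x$, which gives $\ell(S)\ge2$.

\begin{claim}\label{side}
Let $S$ be a proper side with roots $a,b$ and $\ell(S)\le q$. Then $S\cup\{a,b\}$ contains at least $sj(S)+1$ vertices. It contains at least $sj(S)+2$ vertices if some root is a vertex and $\ell(S)>\eps$.

Consequently, by \eqref{two}, $S$ contains at least $sj(S)$ vertices, and at least $sj(S)+1$ if both roots are hyperedges.
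\end{claim}

\begin{proof}
We use induction on $|S|$. Let $\ell=\ell(S)$, and let $n_S$ be the number of vertices in $S\cup\{a,b\}$. Take a bag $B$ with $\{a,b\}\subseteq B\subseteq S\cup\{a,b\}$. Let $S_1,S_2,\dots$ be the proper components of $G-B$ inside $S$, and put $J=\sum j(S_i)$. Since $S$ is connected, no $S_i$ has both $a$ and $b$ as roots. Let $K$ be the set of hyperedges in $B\cap S$ that are not roots of any $S_i$.

Let $\rho_i$ count the roots of $S_i$ in $X\cap S$. Some $a$--$b$ path through $S$ contains a longest path through $S_i$, so $\ell(S_i)+\rho_i\le\ell$. Hence $e(S_i)+\rho_i\le\ell j(S_i)$. Together with the induction hypothesis, this gives
\[e(S)\le|K|+\ell J,\qquad n_S\ge v(K)+sJ.\]

Suppose $|K|\ge2$, or $|K|=1$ and $\eps=0$. It is enough to show that $v(K)\ge2+s\ceil{|K|/\ell}$. If $K$ lies on one $a$--$b$ path, this just says $v(K)\ge s+2$. Otherwise the torso is 3-connected and Lemma~\ref{main}\,i) applies.

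Suppose $|K|=1$ and $\eps=1$. Then $n_S\ge s(J+1)+1\ge sj(S)+1$. If $\ell\ge2$, then $S_1$ exists, and one $a$--$b$ path contains both $K$ and a longest path through $S_1$. So $\ell(S_1)+\rho_1+1\le\ell$. This gives $e(S)\le\ell J$, and hence $n_S\ge sj(S)+2$.

Suppose $K=\emptyset$, so that $j(S)\le J$. Each torso edge other than $ab$ that joins two hyperedges comes from a component inside $S$. That component has at least one vertex beyond those counted in $sJ$. So $n_S\ge sJ+\xi$, where $\xi$ is the number of these edges plus $|B\cap Y|$. If $B$ has no vertex, then $\xi\ge2$. If $B$ has exactly one vertex $y$, then some torso edge avoids $y$, and it differs from $ab$ when $y$ is a root. Thus $\xi\ge1$, and $\xi\ge2$ if some root is a vertex.
\end{proof}

We now prove \eqref{goal}.

\medskip\noindent\emph{Case 1: some pair $a,b$ has at least two proper sides $S_1,S_2,\dots$, and all of them satisfy $\ell(S_i)\le q$.}
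Put $J=\sum j(S_i)$ and $\rho=|\{a,b\}\cap X|$. Since $\rho+\ell(S_1)+\ell(S_2)\le k-1$, we have
\[e(\h)\le k-1+q(J-2)=qJ+\alpha.\]
Claim~\ref{side} gives $n\ge sJ+2$, unless $\rho=\eps=1$ and every $\ell(S_i)$ equals 1. In that event $5\le e(\h)\le J+1\le q(J-1)$ and $n\ge sJ$, so $j=J-1$ works.

\medskip\noindent\emph{Case 2: there is no such pair.}
Call a proper side \emph{heavy} if $\bar\ell>q$. Two heavy sides cannot have the same roots, since every proper side with these roots would then have $\ell\le k-1-(q+1)\le q$. If there is a heavy side, take an inclusion-minimal one, $S$, and a bag $B$ that contains its roots and otherwise lies in $S$. If there is none, take any bag $B$. In either case no component of $G-B$ is heavy.

Let $S_1,S_2,\dots$ be the proper components of $G-B$, and put $J=\sum j(S_i)$. Let $K$ be the set of hyperedges in $B$ that are not roots of any $S_i$. Then
\[e(\h)\le|K|+\sum\bar\ell(S_i)j(S_i)\le|K|+qJ,\qquad n\ge v(K)+sJ.\]
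If $K=\emptyset$, count $\xi$ as above, now with no edge excluded. This gives $n\ge sJ+2$, and $j=J$ works. If $|K|\ge k$, then $K$ does not lie on a cycle, so the torso is 3-connected. Since $|K|\le k-1+\delta(K)$, Lemma~\ref{main}\,ii) shows that $j=J+2+\ceil{\delta(K)/q}$ works.

Finally let $1\le|K|\le k-1$, so that $S_1$ exists. If $v(K)\ge2s+2$, take $j=J+2$. Otherwise $K$ lies on a path that joins the roots of $S_1$ and avoids $S_1$. This is clear if the torso is a cycle, and follows from \eqref{two} and Lemma~\ref{main}\,i) if it is not. Therefore $|K|+\bar\ell(S_1)\le k-1$, and $e(\h)\le q(J+1)+\alpha$. If $|K|\ge2$, then $v(K)\ge s+2$ and we take $j=J+1$. If $|K|=1$, then $j=J$ works unless $\alpha=0$ and $\bar\ell(S_1)=q$. But then the roots of $S_1$ form a pair as in Case~1. \qed

\subsection{Proof of Corollary \ref{cor}}

Regard $X$ as a multi-hypergraph on $Y$. If $G$ has no cycle of length at least $2k$, then Theorem~\ref{multi} gives $\ceil{(|X|-\alpha)/q}\le(|Y|-2)/(r-2)$, contrary to the hypothesis. The choice $k=r$ gives part (ii) of Conjecture~\ref{conj}. The choice $k=|X|$ gives part (i), which is trivial for $|X|=2$. \qed

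\section{Proof of Lemma \ref{main}}\label{lemma}

For the moment let $\Gamma$ be any graph and $K$ any set of its nodes. The \emph{weight} of a subgraph is the number of nodes of $K$ in it. Let $L$ be either a heaviest cycle, or a heaviest path between two given nodes $a,b\notin K$. Let $c\ge1$ be its weight, and let $f\in K\setminus L$.

A \emph{fan} is a family of paths from $f$ to $L$, called \emph{legs}, which share only $f$ and meet $L$ only in their ends. Take a fan with the largest possible number $\tau$ of legs, and suppose $\tau\ge2$. Let $u_1,\dots,u_\tau$ be its ends in order along $L$. An \emph{arc} is a part of $L$ between consecutive ends. By Menger's theorem, $f$ is separated from $L$ by a set $Z=\{z_1,\dots,z_\tau\}$ with $z_i$ on the $i$th leg. Let $\Omega$ be the component of $\Gamma-Z$ containing $f$. The \emph{tails}, that is, the parts of the legs from $z_i$ to $u_i$, avoid $\Omega$.

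An \emph{$ij$-ear} is a $u_i$--$u_j$ path made of two tails and a path through $\Omega$. Let $p$ be the largest number such that for all $i\ne j$ some $ij$-ear contains at least $p$ nodes of $K\cap\Omega$. Define $\lambda$ in the same way, counting all interior nodes of the ear that lie in $K$. Thus $\lambda\ge p\ge1$. Put $\beta=|K\cap Z|$ and $\beta_0=|(K\cap Z)\setminus L|$. An arc can be replaced by any ear with the same ends, so its interior is at least as heavy as that of the ear. Summing over the arcs gives
\begin{equation}\label{arcs}
c\ge\tau p+\beta+\beta_0\ \text{ if $L$ is a cycle},\qquad c\ge(\tau-1)p+\beta\ \text{ if $L$ is a path}.
\end{equation}

A \emph{cell} is a pair $(\Omega^*,Z^*)$ of disjoint sets of nodes such that $\Omega^*$ meets $K$ and all outside neighbours of $\Omega^*$ lie in $Z^*$. For a cell we write $A=K\cap(\Omega^*\cup Z^*)$ and $m=|A|$.

\begin{claim}\label{cell}
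(a) If $L$ is an $a$--$b$ path and every node of $K$ lies on some $a$--$b$ path, then there is a cell with $a,b\notin\Omega^*$, $|Z^*|\ge2$ and $m+|Z^*|\le c+2$.

(b) If $f$ minimizes $\tau$ among the nodes of $K\setminus L$, then there is a cell with $\Omega^*\subseteq\Omega$, $Z^*\subseteq\Omega\cup Z$ and
\begin{equation}\label{cellineq}
|Z^*|\ge\tau,\qquad|A\cap\Omega|+|Z^*|\le p+\tau.
\end{equation}
This cell has $m\le p+\beta$. If $L$ is a path, it also has $m+|Z^*|\le c+2$.
\end{claim}

\begin{proof}
We prove both parts by induction on $|K|$. In (b), every node of $K\cap\Omega$ has a fan with $\tau$ legs, and these legs pass through distinct nodes of $Z$. So it lies on an $ij$-ear for all $i\ne j$. Choose a pair $i,j$ that attains $p$. Apply (a) to $\Gamma[\Omega\cup\{z_i,z_j\}]$, with the smaller set $K\cap\Omega$ and the nodes $z_i,z_j$. Adding the other $\tau-2$ nodes of $Z$ to the resulting $Z^*$ gives \eqref{cellineq}. Hence $m\le|A\cap\Omega|+\beta\le p+\beta$. For a path, \eqref{arcs} gives $m+|Z^*|\le p+\tau+\beta\le c+2$.

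In (a), if $K\subseteq L$, take $Z^*=\{a,b\}$ and let $\Omega^*$ consist of all other nodes. Otherwise apply (b).
\end{proof}

We return to Lemma~\ref{main}. In part i), $L$ is a heaviest $a$--$b$ path in $\Gamma=G[S\cup\{a,b\}]$. In part ii), $L$ is a heaviest cycle in $\Gamma=G$. In both cases $L$ contains at least three nodes of $B$, so $\tau\ge3$ for every choice of $L$ and $f$.

Choose $L$, $f$, the fan and $Z$ so as to minimize, in this order,
\begin{equation}\label{choice}
\tau,\qquad|K\cap\Omega|,\qquad|K\cap Z\cap L|,\qquad\text{the total length of the tails}.
\end{equation}
Take a cell from Claim~\ref{cell}(b), and put $W=V(K)\cap\Omega^*$. No member of $K\setminus A$ meets $W$, so
\begin{equation}\label{peel}
v(K)\ge v(K\setminus A)+|W|.
\end{equation}
The vertices of a hyperedge in $\Omega^*$ lie in $\Omega^*\cup Z^*$, so
\begin{equation}\label{W}
|W|\ge r-|Z^*\cap Y|,\qquad\text{and}\qquad|W|\ge r+\eps-|Z^*\cap Y|\ \text{ if }|K\cap\Omega^*|\ge2.
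\end{equation}

The next claim uses the 2-connectivity of $G$ to exclude very large fans. It does not depend on the choice \eqref{choice}.

\begin{claim}\label{star}
Let $L$ be any heaviest cycle and let $f\in K\setminus L$.

(a) We have $\tau\le k-2$ and $|Z\cap Y|\le k-3$. In particular $k\ge5$, and $f$ has at most $k-3$ neighbours on $L$.

(b) If $\beta=\beta_0=1$, then $\tau\le k-4$.
\end{claim}

\begin{proof}
If $L$ has $k-1$ hyperedges, it is a longest cycle. Each arc is then at least as long as the two legs at its ends together. So in this case
\begin{equation}\label{legs}
\text{the legs of any fan have total length at most }k-1.
\end{equation}

(a) Suppose $\tau\ge k-2$. After taking shortcuts, each leg contains only one neighbour of $f$. As $\tau\le c<r$, some neighbour $y$ of $f$ is not on the fan. It lies in $\Omega$. Follow a path from $y$ in $G-f$ until it meets the fan or $L$. By the maximality of $\tau$ it meets a leg, say the first. Reroute that leg so that it starts with $fy$.

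If $L$ has $k-1$ hyperedges, then \eqref{legs} shows that $\tau=k-2$ and that the new leg is $fyu_1$. So $u_1$ is a hyperedge adjacent to $\Omega$. It therefore belongs to $Z$, and (a) follows.

Otherwise $\tau=k-2$ and $L=u_1x_1u_2\dots u_\tau x_\tau u_1$, with all $x_i\in K$. The first leg now contains a hyperedge other than $f$. The hyperedge $x_1$ has a neighbour off $L$. So there is a path $R$ that leaves $x_1$ through this neighbour and stops on first meeting another node of the fan or of $L$. If $R$ stopped at a fan node off $L$, or at some $x_i$, there would be a cycle through $f$ and all of $x_1,\dots,x_\tau$. Hence $R$ ends at some $u_t$, and it has an interior hyperedge.

If $t\in\{1,2\}$, replace the edge $x_1u_t$ by $R$, and replace $x_\tau$ by the legs to $u_\tau$ and $u_1$. If $t>2$, go from $u_1$ through $f$ to $u_{t-1}$, back along $L$ to $x_1$, along $R$ to $u_t$, and forward to $u_1$. Either cycle has at least $\tau+2=k$ hyperedges, a contradiction.

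(b) Suppose $\tau\ge k-3$. By \eqref{arcs}, $\tau=k-3$ and $c=k-1$. By \eqref{legs}, the leg through the node $z\in K\cap Z$ has the form $fyzu_1$, and all other legs are single edges. Hence $y\in\Omega$, the two arcs at $u_1$ have length 4, and all other arcs have length 2.

The pair $\{f,u_1\}$ does not separate $z$ from the rest of $L$. So we can take a shortest path from $\{y,z\}$ to $L$ avoiding $f$ and $u_1$. Let $w$ be its end. If the path starts at $y$, it leaves $\Omega$ at a vertex $u_j$, and so has length at least 2. In either case we obtain a $w$--$f$ path of length at least 3 that meets $L$ only in $w$. Some $u_j\ne w$ with $j\ge2$ is within distance 3 of $w$ along $L$. Replacing that part of $L$ by our path and the edge $fu_j$ gives a longer cycle, a contradiction.
\end{proof}

\begin{claim}\label{succ}
Let $n'=|V(K)\setminus\Omega|$. If $L$ is a path, then $n'\ge2r+\tau-6$. If $L$ is a cycle, then
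\[n'\ge3r-\frac{k+8}2+\frac32(\lambda+\tau-4).\]
\end{claim}

\begin{proof}
If $L$ is a path, close it with an auxiliary edge $ab$, which will belong to every cycle constructed below. Orient $L$, and write $\overrightarrow L$ and $\overleftarrow L$ for forward and backward segments. Let $E_{ij}$ be an $ij$-ear with at least $\lambda$ interior nodes in $K$. The \emph{successor} $x_i$ is the first node of $K$ after $u_i$ on the arc starting at $u_i$. It is interior to that arc. There are $\tau$ successors for a cycle and $\tau-1$ for a path.

Put $Y_L=V(K)\cap L$ and $N=|Y_L|$. Then $N\le k-1$, and $N\le\ell+1\le r-2$ for a path. At most one node of $K$ lies between consecutive members of $Y_L$. Let $d_L(x)$ be the number of neighbours of $x$ on $L$. Let $x_i,x_j$ be the two successors with the largest values of $d_L$.

\smallskip\emph{Neighbours on $L$.} Let $l\ne i$. The hyperedge $x_i$ has no neighbour $w$ inside the arc of $x_l$ with fewer than $\lambda$ nodes of $K$ strictly between $u_l$ and $w$. Otherwise $u_iE_{il}u_l\bw x_iw\fw u_i$ would be heavier than $L$. The same holds for $x_j$ and $l\ne j$.

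Consider consecutive members $w,w^+$ of $Y_L$ in the segment from $x_i$ to $x_j$, with the auxiliary edge not between them. Suppose that $w\in x_j$ and $w^+\in x_i$. By the previous paragraph $w^+$ does not come after $u_j$, so we have the cycle
\[L'=u_iE_{ij}u_j\bw w^+x_i\fw wx_j\fw u_i.\]
It is not heavier than $L$. Hence $\lambda=1$, there is a node $h\in K$ between $w$ and $w^+$, and $L'$ is a heaviest cycle missing $h$. We call $h$ \emph{crossing}. Crossing hyperedges in the segment from $x_j$ to $x_i$ are defined symmetrically. Let $\zeta$ be their total number.

Sum $\mathbf 1_{w\in x_j}+\mathbf 1_{w^+\in x_i}$ over consecutive pairs in the first segment, and do the same with $i,j$ exchanged in the second. There are $N-2$ pairs in all. A pair contributes at most 1, unless it surrounds a crossing hyperedge or the auxiliary edge. At most four adjacencies are not counted. If $L$ is a cycle and $\lambda\ge2$, a third arc contains $\lambda-1$ consecutive members of $Y_L$ outside $x_i\cup x_j$, so $\lambda-2$ pairs contribute nothing. Thus
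\begin{equation}\label{pair}
d_L(x_i)+d_L(x_j)\le\begin{cases}N+2+\zeta-\max\{\lambda-2,0\}&\text{for a cycle},\\N+3+\zeta&\text{for a path}.\end{cases}
\end{equation}

\smallskip\emph{Neighbours off $L$.} Let $F$ be the set of all successors and crossing hyperedges. Each $x\in F$ is joined to some end $u_l\ne x$ by a path on the nodes of $L$ that contains $K\cap L$ and all the ends. For a successor take $x_l\fw u_l$. For $h$ as above take $hw\bw x_iw^+\fw u_i$.

If $x$ were an end, or had a neighbour off $L$ on a tail other than the $l$th, then this path and an ear would give a heavier cycle. If $x$ had a neighbour off $L$ on the $l$th tail, they would give a heaviest cycle with a shorter tail, contrary to \eqref{choice}. So the neighbours of $x$ off $L$ avoid $\Omega$ and all ears.

No two members of $F$ have a common neighbour $y\notin L$. By symmetry it suffices to check the following pairs, each of which would give a heavier cycle. Here $h$ is as above, and $h'$ is a crossing hyperedge between the consecutive members $t,t^+$ of $Y_L$.
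\[\begin{array}{ll}
x_l,\ x_{l'}:&u_lE_{ll'}u_{l'}\bw x_l\,y\,x_{l'}\fw u_l,\\[2pt]
h,\ x_l\text{ with }x_l\notin x_i\fw w:&u_iE_{il}u_l\bw w^+x_i\fw h\,y\,x_l\fw u_i,\\[2pt]
h,\ x_l\text{ with }x_l\in x_i\fw w:&u_jE_{jl}u_l\bw x_jw\bw x_l\,y\,h\fw u_j,\\[2pt]
h,\ h'\text{ later in the same segment}:&u_iE_{ij}u_j\bw h'\,y\,h\bw x_iw^+\fw t\,x_j\fw u_i,\\[2pt]
h,\ h'\text{ in the other segment}:&u_iE_{ij}u_j\bw w^+x_i\fw h\,y\,h'\bw x_jt^+\fw u_i.
\end{array}\]
It follows that
\begin{equation}\label{sum}
n'\ge N+\sum_{x\in F}(r-d_L(x)).
\end{equation}

\smallskip\emph{Counting.} For a path, every term of the sum is at least 2, and $|F|-2\ge\max\{\zeta,\tau-3\}$. So \eqref{pair} and \eqref{sum} give $n'\ge2r-3+(\tau-3)$.

Now let $L$ be a cycle. The second and third cycles in the list also show that $h$ has no neighbour $y$ strictly between $u_l$ and $x_l$ for $l\in\{i,j\}$: use $y\fw x_l$ in place of the edge $yx_l$. So all neighbours of $h$ on $L$ lie on $L'$, and Claim~\ref{star}(a) gives $r-d_L(h)\ge3$. A successor $x_l$ with $l\ne i,j$ that is not crossing has $r-d_L(x_l)\ge2$. Otherwise it would contain all of $Y_L$, as would $x_i$ and $x_j$, and then $x_l$ would be crossing.

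The three successors with the largest $d_L$ have degree sum at most $\frac32(d_L(x_i)+d_L(x_j))$. The rest of $F$ has at least $\tau-3$ members, and at least $\zeta-1$ of them are crossing. So the rest of $F$ contributes at least $\frac32(\tau-3)+\frac32\max\{\zeta-1,0\}$ to \eqref{sum}. Recall that $\zeta=0$ if $\lambda\ge2$. Hence \eqref{pair} gives, for every $\lambda\ge1$,
\[n'\ge3r-\frac N2-3+\frac32(\lambda-2)+\frac32(\tau-3).\]
The claim follows from $N\le k-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}\,i)]
The hyperedge $f$ has at least $r-\tau$ vertices in $\Omega$. So Claim~\ref{succ} gives $v(K)\ge3r-6\ge2s+2$.

Now let $\ell\le q$, and put $\nu=s/\ell$. By \eqref{arcs}, $\ell\ge2$. Hence $\nu>1$, and $\nu\ge2$ if $\eps=1$. It is enough to prove, by induction on $|K|$, that
\begin{equation}\label{ind1}
v(K)>2s+1+\nu(|K|-\ell-1)\qquad\text{whenever }|K|>\ell.
\end{equation}
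Our cell satisfies $m+|Z^*|\le\ell+2$ and $|Z^*|\ge3$, so $m<\ell$. If $m\ge2$, then either $\Omega^*$ contains two nodes of $K$ or $Z^*$ contains one. So \eqref{W} gives $|W|\ge s-\ell+m-\eps\mathbf 1_{m=1}$, that is,
\[|W|-\nu m\ge(\nu-1)(\ell-m)-\eps\mathbf 1_{m=1}.\]
The right side is positive; for $\eps=m=1$ and $\ell=2$ this uses $s\ge5$. If $|K|-m>\ell$, then \eqref{ind1} follows from \eqref{peel} and induction. Otherwise Claim~\ref{succ} gives
\[v(K)\ge2r-3+|W|>2s+1-2\eps+\nu m\ge2s+1+\nu(|K|-\ell-1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}\,ii)]
By Claim~\ref{star}(a), $q\ge2$. Write $\delta=\delta(K)$. It is enough to prove, by induction on $|K|$, that
\begin{equation}\label{ind2}
v(K)>3s+1-\eta+\mu(\delta-1).
\end{equation}
If $p=1$, then \eqref{cellineq} shows that $|Z^*|=\tau$ and $|K\cap\Omega^*|=1$. By \eqref{choice}, $K\cap\Omega=\{f\}$, and in this case we take $(\Omega,Z)$ itself as the cell. Put
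\[d=\delta(K)-\delta(K\setminus A)=m-\bigl(c-c(K\setminus A)\bigr)\le m.\]

\smallskip\emph{Step 1: if the cell is $(\Omega,Z)$ and $d=m$, then $\beta_0=\beta$.}
Since $d=m$, some heaviest cycle $L'$ avoids $A$. The components of the subgraph of $L'$ induced on $\Omega\cup Z$ are paths of weight zero with their ends in $Z$. Take a largest fan from $f$ to $L'$. It has at least $\tau$ legs. Each leg either passes through $Z\setminus L'$ or ends in one of these components. No two legs end in the same component, as that would give a heavier cycle. Since $|Z|=\tau$, every component is a single node of $Z$. So $L'$ avoids $\Omega$ and is a competitor in \eqref{choice}, with $K\cap Z\cap L'=\emptyset$. Hence $K\cap Z\cap L=\emptyset$.

\smallskip\emph{Step 2: $d\le q$ and $|W|\ge\mu d$.}
First let $p=1$, so that $m=\beta+1$. We claim that
\begin{equation}\label{single}
2d+|Z\cap Y|\le k-1.
\end{equation}
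Note that $|Z\cap Y|\le\tau-\beta$. If $d\le\beta$, then \eqref{single} follows from $c\ge\tau+\beta$. Otherwise $d=\beta+1$, and Step~1 gives $\beta_0=\beta$ and $c\ge\tau+2\beta$. This yields \eqref{single} for $\beta\ge2$. For $\beta=0$ and $\beta=1$ we use parts (a) and (b) of Claim~\ref{star}. Now \eqref{single} gives $d\le q$, and by \eqref{W},
\[|W|\ge r-k+2d+1\ge(r-1)d/q\ge\mu d.\]

Next let $p\ge2$. By \eqref{arcs} and $m\le p+\beta$, we have $c-2m\ge(\tau-2)p-\beta$. So $m\le q$, except possibly when $\tau=\beta=3$ and $p=2$. In that case $c\ge9$ and $m\le5$, so $d>q$ would force $q=4$ and $d=m=5$. Then \eqref{cellineq} gives $Z^*=Z$, and hence $\Omega^*=\Omega$. Step~1 and \eqref{arcs} now give $c\ge12$, which is impossible for $q=4$. Thus $d\le q$.

For any $p$, \eqref{cellineq} gives $|Z^*\setminus K|=|Z^*|+|K\cap\Omega^*|-m\le p+\tau-m$. So by \eqref{W},
\begin{equation}\label{W2}
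|W|\ge r-p-\tau+m.
\end{equation}
For $p\ge2$ we have $2(p+\tau-2)\le\tau p\le c-\beta$, and hence $p+\tau-2\le q$. Therefore
\[|W|-\mu d\ge(\mu-1)(q-d)+(m-d)-\eps.\]
So $|W|<\mu d$ requires $\eps=1$, $d=m=q=p+\tau-2$, and equality in \eqref{W2}. These conditions give $q\ge3$ and $\beta\le1$. By \eqref{W}, they also give $|K\cap\Omega^*|=1$ and $|Z^*|=p+\tau-1$. Then \eqref{cellineq} yields $m\le1+\beta\le2$, a contradiction.

\smallskip\emph{Step 3: conclusion.}
If $\delta(K\setminus A)\ge1$, then \eqref{ind2} follows from \eqref{peel}, Step~2 and induction. So assume that $\delta=d\le\min\{m,q\}$. Put $\theta=p+\tau-4\ge0$. Adding Claim~\ref{succ} and \eqref{W2}, and using $r=s+2-\eps$, we obtain
\[v(K)-\bigl(3s+1+\mu(\delta-1)\bigr)\ge\Delta-4\eps,\]
where
\[\Delta=(\mu-1)(q-\delta+1)+(m-\delta)+\frac\theta2+\frac32(\lambda-p)-\frac{1+\alpha}2.\]

We have $\mu-1\ge(q-1+\alpha)/q\ge(1+\alpha)/2$. So $\Delta>0$ unless $\delta=m=q$, $\tau=3$ and $\lambda=p=1$. In that event Step~1 gives $\beta_0=\beta=q-1$. If $q=2$, then $k\le6$, and Claim~\ref{star}(b) gives $\tau\le2$. If $q\ge3$, then every ear has a node of $K\cap Z$ in its interior, so $\lambda\ge2$. Both are contradictions. Hence $\Delta>0$, which proves \eqref{ind2} when $\eps=0$ or $\eta=4$.

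Finally let $\eps=1$ and $r\ge34$. By \eqref{cellineq}, $\delta\le m\le p+\tau=\theta+4$. Since $\mu\ge2$ and $\delta\le q$,
\[\Delta\ge(\mu-1)(q-\delta+1)+\frac{\delta-4}2-1\ge\mu+\frac q2-4\ge\sqrt{2s}-4>4.\]
This proves \eqref{ind2} in the remaining case.
\end{proof}

\end{document}
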